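\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Cor}[Thm]{\sc Corollary}
\newtheorem{Lemma}[Thm]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\sc Definition}
\newtheorem{Rmk}[Thm]{\sc Remark}
\newtheorem{Rmks}[Thm]{\sc Remarks}
\newtheorem{Ex}[Thm]{\sc Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\fr}{\mathrm{fr}}

\title{Shallow circuits and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that aperiodic circuits of bounded depth over a finite gate set cannot perform any periodic task of two basic kinds that periodic circuits cannot. A periodic quantum cellular automaton on $\Z^d$ which is such a circuit is also a periodic circuit over the same gates, once inverses, swaps and idle ancillas are admitted. A periodic state which is prepared by such a circuit is also prepared by a periodic circuit, with ancillas that are returned to their initial state. Both results are exact and hold in every dimension. The main step is to show that the class of a periodic automaton is determined by the frequencies of its patches of a fixed size, and that up to torsion it depends linearly on them.
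\end{abstract}

\maketitle

\section{Introduction}

\noindent
A shallow quantum circuit on the lattice $\Z^d$ is assembled from unitary gates
\begin{enumerate}
\item[(i)] which act on regions of bounded size,
\item[(ii)] which are arranged in a bounded number of layers and
\item[(iii)] which, in the usual model of computation, are taken from a fixed finite set.
\end{enumerate}

Such circuits supply the notion of triviality in two classification problems. A state is trivial if a circuit prepares it from a product state. A quantum cellular automaton, that is, an automorphism of the algebra of local observables with finite range \cite{SW}, is trivial if it becomes a circuit after idle ancillas have been added. Automata have been classified in dimension one \cite{GNVW} and in dimension two \cite{FH}. From dimension three on there are examples which are not explained by shifts, see \cite{HFH} and the recent papers \cite{Yang,KLH}.

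Most states and automata of interest are invariant under translations, and for these two conventions are in use. One may insist that the circuit be periodic, allowing the unit cell to be enlarged. This is the setting of the algebraic methods of \cite{HaahCl}, and it is also what one obtains by working on finite tori as in \cite{FiHH}. Alternatively one may admit circuits with no symmetry at all, as in \cite{FH,FHH}. It is natural to ask whether the conventions agree: if a periodic task is performed by some circuit, is it performed by a periodic one?

The circuits of a given shape over a finite gate set which perform a given periodic task form a subshift of finite type. For $d=1$ the pigeonhole principle therefore answers the question. For $d\ge 2$, however, a nonempty subshift of finite type need not have periodic points \cite{Ber}. One can cut a large cube out of the circuit and repeat it periodically, but this leaves errors along the faces of the cube. They form a network of automata or states of lower dimension, for which no classification is available in general. To our knowledge the question has remained open outside the cases in which a complete set of invariants is known, such as low dimensions with unrestricted gates and Clifford circuits (cf.\ \cite{HaahCl,YangCl}).

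In this paper we answer it affirmatively for every finite gate set and in every dimension. Theorem~\ref{main} treats automata, and the periodic circuit it provides uses only the original gates, their inverses and swaps. It applies in particular to circuits of symmetric gates and to the block permutations of reversible cellular automata \cite{Kari}. Theorem~\ref{states} treats states. Condition (iii) cannot be dropped from the first result, as Example~\ref{example} shows. We do not settle the variant in which the given circuit has infinitely many different gates and the periodic one may use arbitrary unitaries.

The proof does not identify any invariants. Instead we show that, whatever they may be, they are linear functions of patch frequencies up to torsion (Theorem~\ref{frequency}), and that an automaton of finite order is trivial as soon as it is the identity on one large cube (Theorem~\ref{torsion}). The errors along the faces occupy a vanishing fraction of the lattice, and so they must cancel.

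The closest earlier work is that of Hastings \cite{Has} and of Freedman, Haah and Hastings \cite{FHH}. The former uses Kirby's torus trick to produce periodic systems from aperiodic ones. The latter uses pleats to shorten the range of an automaton, and finiteness of order to compare a translation invariant automaton on tori of different sizes, with unconditional results in dimension three and in the Clifford case. Our folding construction is a version of these pleats and of the suspension in \cite{HaahInv}. Automata have been placed in a homotopy theoretic framework by Ji and Yang \cite{JY} and by Ludewig \cite{Lud}, in the spirit of \cite{PW}. We do not use their results, but our gluing argument belongs to the same circle of ideas, and it borrows the technique of locally inner automorphisms from Wagoner \cite{Wag}. Treating patch frequencies as cycles is familiar from tiling theory, see \cite{CGG}.

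We proceed as follows. Section~\ref{sec:defs} fixes terminology. In Section~\ref{sec:fold} we introduce folding and deal with automata of finite order, which is the easier half of the problem. Section~\ref{sec:glue} contains the homological gluing theorem, and in Section~\ref{sec:freq} we apply it to patch frequencies. The two periodicity theorems are proved in Sections~\ref{sec:main} and~\ref{sec:states}. Some standard manipulations of automata are collected in an appendix.

\tableofcontents

\section{Automata and circuits}\label{sec:defs}

\noindent
In this section we set up the group of periodic automata, relative to a prescribed supply of gates.

Fix a finite dimensional Hilbert space $V$. For a set $I$, whose elements we call registers, $\A_I$ denotes the algebraic tensor product of copies of $\mathrm{End}(V)$ indexed by $I$. Two $^*$-automorphisms of $\A_I$ agree on $J\subset I$ if they agree on $\A_J$. An automorphism fixes $J$ if it agrees with the identity there.

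\begin{Def}
A gate class is a sequence of groups $\U_n\subset U(V^{\otimes n})$ which contain the permutations of the tensor factors, such that $u\in\U_n$ if and only if $u\otimes 1\in\U_{n+1}$. A gate is a unitary in some $\A_F$, with $F$ finite, which lies in $\U_{|F|}$. An automorphism $\alpha$ of $\A_I$ is admissible if, for every set $J$, the automorphism $\alpha\otimes\id$ permutes the gates in $\A_{I\sqcup J}$.
\end{Def}

If all unitaries are gates then every automorphism is admissible. Up to the end of Section~\ref{sec:freq} we work with an arbitrary fixed gate class. Distances in $\R^d$ are measured in the supremum norm.

\begin{Def}
a) A system is a set $I$ with a position map $I\to\R^d$ such that bounded sets contain finitely many registers. It is periodic if it comes with an action of a finite index subgroup $\Lambda\subset\Z^d$ for which the position map is equivariant. Unless $\Lambda$ is specified, we feel free to replace it by a smaller subgroup of finite index. The systems $\Z^d\times\{1,\ldots,m\}$ are called standard.

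b) An automaton on $I$ is an admissible automorphism $\alpha$ of $\A_I$ of finite range. Here $\alpha$ has range at most $r$ if each $\alpha(\A_{\{i\}})$ is supported within distance $r$ of $i$. Comparing only $j$th coordinates, we obtain the range in direction $j$. An automaton is periodic if it commutes with $\Lambda$.

c) A layer is a set of pairwise commuting gates whose supports have bounded diameter, such that each register lies in finitely many supports. It defines the automaton $\prod\Ad(u)$. A circuit of depth $D$ is a composition of $D$ layers. It is periodic if each layer is $\Lambda$-invariant.

d) Periodic automata $\alpha$ and $\beta$, on possibly different systems, are equivalent if $\alpha\otimes\beta^{-1}\otimes\id_K$ is a periodic circuit for some periodic system $K$. We write $P_d$ for the set of equivalence classes $[\alpha]$.
\end{Def}

\begin{Rmks}\label{rules}
We shall use the following facts throughout. Proofs are given in the appendix.

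(i) If $\alpha$ has range at most $r$, so does $\alpha^{-1}$. If moreover $\alpha$ agrees with $\beta$ within distance $r$ of $i$, then $\alpha^{-1}$ and $\beta^{-1}$ agree on $i$.

(ii) An automaton which fixes $I\setminus J$ restricts to an automaton on $J$. If $J$ is a union of pieces whose mutual distances exceed the range, the restriction is a tensor product of automata on the pieces.

(iii) $P_d$ is an abelian group with $[\alpha]+[\beta]=[\alpha\otimes\beta]$, and this equals $[\alpha\beta]$ whenever the composition makes sense. We have $[\alpha]=0$ if and only if $\alpha\otimes\id_K$ is a periodic circuit for some standard system $K$. The gates in each layer may then be taken to have disjoint supports.

(iv) The class of an automaton does not change when its registers are relabelled by an equivariant bijection of periodic systems. In particular it is invariant under translations.

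(v) Multiplying the $j$th coordinates of all positions by a positive rational number $q$ induces an automorphism $\delta_q$ of $P_d$.
\end{Rmks}

\section{Folding and automata of finite order}\label{sec:fold}

\noindent
In this section we describe a local operation which shortens the range of an automaton without changing its class. A degenerate instance of it will take care of the torsion in $P_d$.

Let $\alpha$ be a periodic automaton on $I$. Fix a direction $j$ and write $x(i)$ for the $j$th coordinate of $i\in I$. Let $r>0$ bound the range of $\alpha$ in this direction, and let $\ell\ge 8r$ be an integer. We call $I\times\{n\}$ the $n$th row of $I\times\Z$. A thread is the graph of a map $I\to\Z$. Each thread is a copy of $I$, so $\alpha$ acts on it.

Let $c:\Z\to\R$ satisfy $0\le c(n)-c(n-1)\le\ell$. For even $n$ consider the threads
\begin{align*}
A_n&=\{(i,n)\mid x(i)<c(n)\}\cup\{(i,n+1)\mid x(i)\ge c(n)\},\\
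B_n&=\{(i,n)\mid x(i)<c(n-1)\}\cup\{(i,n-1)\mid x(i)\ge c(n-1)\}.
\end{align*}
The $A_n$ are pairwise disjoint. Let $\alpha_A$ act as $\alpha$ on each of them and fix the remaining registers, and define $\alpha_B$ likewise. To the left of the cuts both families fill the even rows, and to the right both fill the odd rows. Hence $\alpha_A^{-1}$ and $\alpha_B^{-1}$ agree away from the cuts, so that
\begin{equation}\label{strip}
\alpha_A\alpha_B^{-1}\text{ fixes }(i,n)\text{ unless }\ c(n-1)-r\le x(i)<c(n)+r.
\end{equation}
Thus $\alpha_A\alpha_B^{-1}$ restricts to the strip
\[
J_c=\{(i,n)\mid |x(i)-c(n)|\le2\ell\}.
\]
It spreads supports by at most two rows, and in each of the original directions by at most twice the range of $\alpha$.

\begin{Def}
For even $k>0$, the fold $F_k\alpha$ is this restriction for $c(n)=\ell\lfloor n/k\rfloor$. The position of $(i,n)$ is that of $i$ with the $j$th coordinate replaced by $\ell n/k$.

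The fold $F_0\alpha$ is the restriction for $c=0$, with the $j$th coordinate replaced by $n$.
\end{Def}

Both are periodic. Indeed, let $\alpha$ be $p\Z^d$-periodic, where $\ell$ divides $p$. Then $F_k\alpha$ is $p\Z^d$-periodic, with $pe_j$ acting by $(i,n)\mapsto(i+pe_j,n+kp/\ell)$. For $F_0\alpha$ we let $2e_j$ act by $(i,n)\mapsto(i,n+2)$.

\begin{Rmk}\label{fold-local}
For $k>0$ the register $(i,n)\in J_c$ lies within distance $3\ell$ of $i$. Suppose that $\alpha$ and $\beta$ have range at most $\ell$, and at most $\ell/8$ in direction $j$. If they agree within distance $\rho$ of a point, then by Remark~\ref{rules}(i) the folds $F_k\alpha$ and $F_k\beta$ agree within distance $\rho-4\ell$ of that point. Note that this bound does not depend on $k$.
\end{Rmk}

\begin{Lemma}\label{fold-class}
We have $[F_k\alpha]=[\alpha]$ for all even $k>0$.
\end{Lemma}

\begin{proof}
In the zone $\ell(m-1)\le x<\ell m$ the threads $A_n$ fill the odd rows below $km$ and the even rows from $km$ on. The threads $B_n$ fill the same rows except for row $km$. Let $C\subset J_c$ be the thread which runs through row $km$ in this zone, for each $m$. Then
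\[
\alpha_A\alpha_B^{-1}=\Theta\,\alpha_C,\qquad\text{where }\Theta=\alpha_A(\alpha_B\alpha_C)^{-1}.
\]
Since $[\alpha_C]=[\alpha]$, we have to show that $[\Theta]=0$.

All threads are horizontal within each zone. Put $q=k/2+1$. Near the hyperplane $x=\ell m$, the $q$ threads $A_{km},A_{km+2},\ldots,A_{k(m+1)}$ fill the same registers as the $q$ threads $C,B_{km+2},\ldots,B_{k(m+1)}$. The two families differ only in how left halves are joined to right halves, namely by a permutation $\pi\in\mathrm{Sym}(q)$ which does not depend on $m$. The remaining threads of the two families coincide near this hyperplane.

For $\sigma\in\mathrm{Sym}(q)$ and $t\in\R$, let $S_\sigma$ be the automorphism of $\A_I^{\otimes q}$ which permutes the $q$ copies of every register with $x(i)\ge t$ according to $\sigma$. Set
\[
X_\sigma^t=S_\sigma\,\alpha^{\otimes q}\,S_\sigma^{-1}(\alpha^{\otimes q})^{-1}.
\]
This fixes everything outside the slab $|x-t|\le r$, and we regard it as an automaton on that slab. As $\ell\ge8r$, the preceding paragraph shows that $\Theta$ is, up to relabelling and idle registers, the tensor product of the $X_\pi^t$ over $t\in\ell\Z$.

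Let $p$ be a period as above and put
\[
\chi_t(\sigma)=\Big[\bigotimes_{t'\in t+2p\Z}X_\sigma^{t'}\Big]\in P_d.
\]
We have $X^t_{\sigma\tau}=(S_\sigma X^t_\tau S_\sigma^{-1})X^t_\sigma$, and $S_\sigma$ preserves the slab. So $\chi_t$ is a homomorphism. Since $\mathrm{Sym}(q)$ is generated by involutions, $2\chi_t=0$. Also $\chi_{t+p}=\chi_t$ by translation invariance. Therefore
\[
[\Theta]=\sum_{t\in\ell\Z\cap[0,2p)}\chi_t(\pi)=\sum_{t\in\ell\Z\cap[0,p)}2\chi_t(\pi)=0.\qedhere
\]
\end{proof}

\begin{Lemma}\label{fold-zero}
If $[\alpha]$ has finite order, then $[F_0\alpha]=\delta_q[\alpha]$ for some $q$.
\end{Lemma}

\begin{proof}
By \eqref{strip}, enlarging $\ell$ only adds idle registers to $F_0\alpha$. So we may assume that $\ell e_j$ is a period of $\alpha$. Let $k\ge20$ be even and $c(n)=\ell\lfloor n/k\rfloor$. Dilate $F_k\alpha$ by $k/\ell$ and identify $J_c$ with $J_0$ via
\[
(i,n)\mapsto(i-c(n)e_j,n).
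\]
Then $F_k\alpha$ and $F_0\alpha$ act on the same periodic system. The action on row $n$ involves only the rows and cuts with indices in $[n-2,n+2]$. So the two automata agree on row $n$ whenever $c$ is constant on this interval.

It follows that $(F_0\alpha)^{-1}F_k\alpha$ fixes all rows at distance more than $2$ from $k\Z$. It spreads supports by at most four rows. Hence it is the tensor product of the translates by $k\Z$ of an automaton $W$ on the rows $-2,\ldots,2$, and $W$ does not depend on $k$. Let $w_k$ be the class of this tensor product. By Lemma~\ref{fold-class},
\begin{equation}\label{linear}
\delta_{k/\ell}[\alpha]=[F_0\alpha]+w_k.
\end{equation}
Splitting $k\Z$ into cosets of $ak\Z$ shows that $w_k=a\,w_{ak}$ for all integers $a\ge1$.

Now let $N[\alpha]=0$. By \eqref{linear}, $Nw_k$ does not depend on $k$. As $Nw_k=2Nw_{2k}$, its value is $0$. But then $w_k=Nw_{Nk}=0$, and \eqref{linear} gives the claim.
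\end{proof}

\begin{Thm}\label{torsion}
Let $\alpha$ be a periodic automaton of range at most $r$, where $r\ge1$. Suppose that $[\alpha]$ has finite order and that $\alpha$ fixes all registers in a cube of radius $2^dr$. Then $[\alpha]=0$.
\end{Thm}

\begin{proof}
We may take the cube to be $[-\rho,\rho]^d$, with $\rho=2^dr$. Put $\alpha_0=\alpha$ and let $\alpha_j$ be the fold $F_0\alpha_{j-1}$ in direction $j$. It has range at most $2^jr$. By Lemma~\ref{fold-zero} and induction, $[\alpha_j]$ is the image of $[\alpha]$ under an automorphism of $P_d$.

We claim that $\alpha_j$ fixes the registers in $\R^j\times[-\rho,\rho]^{d-j}$. Let $(i,n)$ be such a register. If the $j$th coordinate of $i$ lies outside $[-\rho,\rho]$, then $(i,n)$ is fixed by \eqref{strip}. Otherwise $\alpha_{j-1}$ fixes $i$ by induction, so both factors in the definition of the fold fix $(i,n)$. For $j=d$ the claim says that $\alpha_d=\id$.
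\end{proof}

\section{Gluing up to torsion}\label{sec:glue}

\noindent
The aim of this section is to show that a linear relation between automata of very short range holds globally, up to torsion, as soon as it holds locally. To obtain actual groups we work with sequences whose range tends to zero.

Fix $\Lambda$ and a sequence $(J_k)$ of $\Lambda$-periodic systems. All closed subsets of $\R^d$ in this section are assumed to be $\Lambda$-invariant.

\begin{Def}
a) Let $G$ be the group of sequences $g=(g_k)$ such that, for some $\nu$ independent of $k$, each $g_k$ is a $\Lambda$-periodic automaton on $J_k\times\{1,\ldots,\nu\}$, and the ranges tend to $0$. We extend $g_k$ by the identity to $J_k\times\N$, and we identify sequences which agree for all large $k$.

b) For a closed set $K$, let $G_K$ consist of those $g$ for which there is an $\varepsilon>0$ such that, for all large $k$, $g_k$ fixes the registers at distance less than $\varepsilon$ from $K$.

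c) Let $C_K\subset G_K$ be generated by those elements given by $\Lambda$-invariant layers whose gates have diameters tending to $0$ uniformly and stay at a fixed positive distance from $K$.

d) A normal subgroup $M$ of $G$ is called local if $C_K\subset M\subset G_K$ for some $K$.
\end{Def}

Since ranges tend to $0$, the subgroups $G_K$ and $C_K$ are normal. We have $G_\emptyset=G$, $G_{\R^d}=1$ and $G_K\cap G_{K'}=G_{K\cup K'}$.

\begin{Lemma}\label{inner}
Let $K$ and $K'$ be closed sets.
\begin{enumerate}
\item For $g\in G$ and finite $F\subset G_K$ there is $h\in C_K$ with $hfh^{-1}=gfg^{-1}$ for all $f\in F$. In particular $[G,G_K]\subset C_K$.
\item We have $C_{K\cap K'}\subset G_KG_{K'}\subset G_{K\cap K'}$, so $G_KG_{K'}$ is local.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose $\nu$ which works for $g$ and all $f\in F$, and $\varepsilon$ which works for all $f\in F$. Let $S\in C_K$ swap $(i,a)$ with $(i,a+\nu)$ for all $a\le\nu$ and all $i$ at distance at least $\varepsilon$ from $K$. Then $SfS$ acts only on the copies $\nu+1,\ldots,2\nu$, so it commutes with $g$. Hence $h=gSg^{-1}S$ is as required.

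(2) The second inclusion is clear. Let $\varepsilon>0$. Since $\R^d/\Lambda$ is compact, there is $\varepsilon'>0$ such that every point at distance at least $\varepsilon$ from $K\cap K'$ is at distance at least $2\varepsilon'$ from $K$ or from $K'$. Given a generator of $C_{K\cap K'}$, divide its gates into those at distance at least $\varepsilon'$ from $K$ and the rest. For large $k$ the rest are at distance at least $\varepsilon'$ from $K'$. As the gates commute, this factors the generator as required.
\end{proof}

For $f,g\in G$ let $f\oplus g$ act as $f$ on the copies $1,3,5,\ldots$ and as $g$ on the copies $2,4,6,\ldots$. Put $\psi(g)=g\oplus g$. Both $f\oplus1$ and $1\oplus f$ are conjugate to $f$ by finite permutations of the copies, and these belong to $G$. So $\oplus$ and $\psi$ induce homomorphisms on every quotient $A=M/M'$ of local subgroups $M'\subset M$. Below, $H_*$ of a group denotes homology with rational coefficients.

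\begin{Lemma}\label{eigen}
Let $A=M/M'$ be as above. Then $G$ acts trivially on $H_*(A)$ by conjugation. For $n\ge1$ the endomorphism $\psi_*$ of $H_n(A)$ is annihilated by a polynomial with all roots in $\{2,4,8,\ldots\}$, and $\psi_*=2$ on $H_1(A)$.
\end{Lemma}

\begin{proof}
Every homology class comes from a finitely generated subgroup, and inner automorphisms act trivially on homology. So the first claim follows from Lemma~\ref{inner}(1).

An injection $\{1,\ldots,m\}\times\N\to\N$ induces a homomorphism $A^m\to A$ by distributing the copies. On a finitely generated subgroup, any two such homomorphisms differ by conjugation with a finite permutation of the copies. Hence they induce the same map on homology. For $m=1$ this shows that $1\in H_0(A)$ is a unit for the product on $H_*(A)$ induced by $\oplus$. For $m=4$ it shows that $\psi_*$ is multiplicative.

The diagonal maps $z\in H_n(A)$ to $z\otimes1+1\otimes z$ plus terms in $H_a(A)\otimes H_b(A)$ with $a,b\ge1$. Thus $\psi_*z-2z$ lies in the span of the products of classes of positive degree. For $n=1$ this span is zero. For $n>1$, induction and multiplicativity show that $\psi_*$ is annihilated on it by a polynomial with roots in $\{4,8,\ldots\}$.
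\end{proof}

Let $\mathcal O$ be the localization of $\Q[t]$ at the prime ideal $(t-2)$. Let $C_*(A)$ be the normalized bar complex of $A$ over $\Q$, with $t$ acting as $\psi$. We put
\[
L(A)=\mathcal O\otimes_{\Q[t]}C_*(A).
\]
This complex vanishes in degree $0$, where $t$ acts as $1$. As localization is exact, $H_n(L(A))=\mathcal O\otimes_{\Q[t]}H_n(A)$. In particular $H_1(L(A))=A^{\mathrm{ab}}\otimes\Q$.

\begin{Lemma}\label{exact}
Let $M''\subset M'\subset M$ be local subgroups, and put $A'=M'/M''$, $A=M/M''$ and $A''=M/M'$. Then the inclusion of $L(A')$ into the kernel of the surjection $L(A)\to L(A'')$ is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
Equivalently, we show that $L(A)/L(A')\to L(A'')$ is a quasi-isomorphism. By Lemma~\ref{eigen}, $A''$ acts trivially on $H_*(A')$. So the Serre spectral sequence of the fibration $BA\to BA''$, relative to the fibre $BA'$ over the base point, has the form
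\[
E^2_{a,b}=\widetilde H_a(A'')\otimes H_b(A')\ \Longrightarrow\ H_{a+b}(BA,BA'),
\]
cf.\ \cite{McC}. By naturality it is a spectral sequence of $\Q[t]$-modules, with $t$ acting on $E^2$ as $\psi_*\otimes\psi_*$. For $b\ge1$, Lemma~\ref{eigen} shows that $E^2_{a,b}$ is annihilated by a polynomial with roots in $\{4,8,\ldots\}$. Such a polynomial is invertible in $\mathcal O$. After localization only the row $b=0$ remains, so the edge homomorphism becomes an isomorphism.
\end{proof}

\begin{Thm}\label{glue}
Let $K_1,\ldots,K_m$ be closed sets covering $\R^d$, and let $g_1,\ldots,g_n\in G$ and $c_1,\ldots,c_n\in\Q$. Suppose that the formal sum $\sum_ic_ig_i$ maps to zero in the group algebra $\Q[G/G_{K_j}]$ for every $j$. Then its image in $G^{\mathrm{ab}}\otimes\Q$ is zero.
\end{Thm}

\begin{proof}
Write $L(K)=L(G/G_K)$. For any closed sets $K_1,\ldots,K_m$ let $\check C(K_1,\ldots,K_m)$ be the total complex of
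\[
\bigoplus_aL(K_a)\to\bigoplus_{a<b}L(K_a\cap K_b)\to\cdots,
\]
where the terms for $s$-fold intersections are shifted down by $s-1$ degrees. We denote by $\fib$ the homotopy fibre of a chain map, that is, its cone shifted down by one degree. Call a chain map good if its fibre has no homology in degrees $\ge1$. Equivalently, it is injective on $H_1$ and bijective on $H_n$ for $n\ge2$. We claim that
\begin{equation}\label{cech}
L(K_1\cup\ldots\cup K_m)\to\check C(K_1,\ldots,K_m)
\end{equation}
is always good.

For $m=1$ there is nothing to prove. For two sets $K$ and $K'$, the fibre of \eqref{cech} is quasi-isomorphic to the fibre of
\[
\ker\big(L(K\cup K')\to L(K)\big)\longrightarrow\ker\big(L(K')\to L(K\cap K')\big).
\]
By Lemma~\ref{exact} we may replace this map by the one obtained by applying $L$ to
\[
G_K/G_{K\cup K'}\cong G_KG_{K'}/G_{K'}\subset G_{K\cap K'}/G_{K'}.
\]
By the same lemma, the $n$th homology of the fibre is $H_{n+1}(L(B))$, where
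\[
B=G_{K\cap K'}/G_KG_{K'}.
\]
Lemma~\ref{inner} shows that $B$ is abelian. Hence $H_n(B)$ is naturally the $n$th exterior power of $H_1(B)$, see \cite[V.6]{Bro}, and $\psi_*$ acts on it as $2^n$. So $L(B)$ has homology only in degree $1$, which proves the claim for $m=2$.

For $m>2$ put $Y=K_1\cup\ldots\cup K_{m-1}$. We factor \eqref{cech} through
\[
\check C(Y,K_m)=\fib\big(L(Y)\oplus L(K_m)\to L(Y\cap K_m)\big).
\]
The first factor is good by the case of two sets. The target of the second is
\[
\fib\big(\check C(K_1,\ldots,K_{m-1})\oplus L(K_m)\to\check C(K_1\cap K_m,\ldots,K_{m-1}\cap K_m)\big).
\]
So the fibre of the second factor has the form $\fib(T\to T')$, where $T$ and $T'$ are the fibres of \eqref{cech} for the covers of $Y$ and $Y\cap K_m$. By induction these have no homology in degrees $\ge1$, and then neither does $\fib(T\to T')$. Compositions of good maps are good, so the claim follows.

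Finally, $\sum_ic_ig_i$ defines a cycle of degree $1$ in $L(\R^d)=L(G)$. By hypothesis \eqref{cech} maps it to zero. Since \eqref{cech} is injective on $H_1$, the cycle vanishes in $H_1(L(G))=G^{\mathrm{ab}}\otimes\Q$.
\end{proof}

\section{Patch frequencies}\label{sec:freq}

\noindent
We now combine gluing with folding to obtain a statement about automata of a fixed range.

\begin{Def}
Let $\alpha$ be a periodic automaton on a standard system, and let $T_y$ denote translation by $y\in\Z^d$. The $R$-patch of $\alpha$ at $y$ is the restriction of $T_y^{-1}\alpha T_y$ to the algebra of the registers in $[-R,R]^d$. The frequency vector $\fr_R(\alpha)$ is the average of these patches over a period, taken in the rational vector space freely spanned by all patches.
\end{Def}

\begin{Thm}\label{frequency}
Let $r\ge1$ be an integer and $R=2^{d+4}dr+1$. Let $\alpha_1,\ldots,\alpha_n$ be periodic automata of range at most $r$ on the same standard system, and let $c_1,\ldots,c_n\in\Q$. If
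\[
\sum_ic_i\,\fr_R(\alpha_i)=0,
\]
then $\sum_ic_i[\alpha_i]=0$ in $P_d\otimes\Q$.
\end{Thm}

\begin{proof}
Put $\ell=2^{d+2}r$, so that $R=4d\ell+1$. Choose a common period lattice $\Lambda=p\Z^d$ such that $\ell$ divides $p$. Replace each $\alpha_i$ by its $p^d$ translates, each with coefficient $c_i/p^d$. This does not change $\sum_ic_i[\alpha_i]$. The hypothesis now says that at every single point $y\in\Z^d$ the weighted sum of the $R$-patches is zero.

For $k\in\{2^d,2\cdot2^d,3\cdot 2^d,\ldots\}$ let $g_{i,k}$ be obtained from $\alpha_i$ by applying $F_k$ in the directions $1,\ldots,d$ in turn, always with the same $\ell$. This is permitted, because the range in a direction which has not yet been folded is at most $2^{d-1}r=\ell/8$. In a direction which has been folded the range is at most $2^d\ell/k$. The $g_{i,k}$ act on a $\Lambda$-periodic system $J_k$ which does not depend on $i$. Thus $g_i=(g_{i,k})_k$ belongs to the group $G$ of Section~\ref{sec:glue}.

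Cover $\R^d$ by the finitely many sets $K_y=y+[-\frac12,\frac12]^d+\Lambda$ with $y\in\Z^d/\Lambda$. Suppose that $\alpha_i$ and $\alpha_{i'}$ have the same $R$-patch at $y$. Applying Remark~\ref{fold-local} $d$ times, we see that $g_{i,k}$ and $g_{i',k}$ agree within distance $1$ of $y+\Lambda$ for all $k$. So $g_i$ and $g_{i'}$ have the same image in $G/G_{K_y}$.

It follows that Theorem~\ref{glue} applies. There is therefore an integer $N\ge1$ such that all $Nc_i$ are integers and $\prod_ig_i^{Nc_i}$ is a product of commutators in $G$. Evaluating this identity at one large $k$, we find that $\sum_iNc_i[g_{i,k}]=0$ in $P_d$. By Lemma~\ref{fold-class} we have $[g_{i,k}]=[\alpha_i]$.
\end{proof}

\begin{Cor}
With $r$ and $R$ as above, two periodic automata of range at most $r$ on a standard system which have the same $R$-patch frequencies are equivalent.
\end{Cor}

\begin{proof}
Call them $\alpha$ and $\beta$. After a translation we may assume that they have the same $R$-patch at $0$. Then $\alpha^{-1}\beta$ has range at most $2r$ and fixes a cube of radius $R\ge2^{d+1}r$. Its class has finite order by Theorem~\ref{frequency}, so it vanishes by Theorem~\ref{torsion}.
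\end{proof}

\section{Periodicity for automata}\label{sec:main}

\noindent
We are now ready for the main result. Let $\Sigma$ be a finite set of unitaries on tensor powers of $V$ which is closed under inverses and contains the swap of two factors. By a $\Sigma$-circuit we mean a circuit each of whose gates is an element of $\Sigma$, applied to some tuple of registers.

\begin{Thm}\label{main}
Let $\alpha$ be a periodic $^*$-automorphism of finite range on a standard system over $\Z^d$. The following are equivalent, where in each case $K$ denotes a suitable standard system.
\begin{enumerate}
\item $\alpha\otimes\id_K$ is a periodic $\Sigma$-circuit.
\item $\alpha\otimes\id_K$ is a $\Sigma$-circuit.
\item There are $D$ and $s$ such that for every $n$ some $\Sigma$-circuit of depth at most $D$, with gates of diameter at most $s$, agrees with $\alpha\otimes\id_K$ on the registers in $[0,n)^d$.
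\end{enumerate}
\end{Thm}

\begin{proof}
Only (3)$\Rightarrow$(1) needs an argument. We replace $\alpha$ by $\alpha\otimes\id_K$ and write $\gamma_n$ for the circuits in (3).

Let $\U_m$ consist of the unitaries $u$ on $V^{\otimes m}$ such that $u\otimes1$ is a product of gates from $\Sigma$ on $V^{\otimes m'}$ for some $m'\ge m$. This is a gate class. Given any finite set of registers, a translate of some $\gamma_n$ agrees with $\alpha$ on it. By Remark~\ref{rules}(i) the same is true of the inverses. Hence $\alpha$ is admissible.

Let $p\Z^d$ be a period lattice of $\alpha$ and let $n$ run through the multiples of $p$. Delete from $\gamma_n$ all gates which are not contained in $[0,n)^d$, and repeat the remaining ones with period $n\Z^d$. This gives a periodic circuit $\gamma_n'$. Put
\[
\kappa_n=(\gamma_n')^{-1}\alpha.
\]
Then $[\kappa_n]=[\alpha]$, and the ranges of the $\kappa_n$ have a common integer bound $r\ge1$. Moreover $\kappa_n$ fixes the registers of $[0,n)^d$ at distance more than $Ds$ from the boundary.

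Let $R$ be as in Theorem~\ref{frequency}. The $R$-patch of $\kappa_n$ at $y$ is determined by the residue of $y$ modulo $p$ and by the gates of $\gamma_n'$ within a bounded distance of $y$. Since $\Sigma$ is finite, only finitely many patches occur as $n$ and $y$ vary. So the vectors $\fr_R(\kappa_n)$ lie in a finite dimensional space, and in this space they converge to $\fr_R(\id)$.

An affine subspace of a finite dimensional rational vector space is closed. Therefore $\fr_R(\id)$ belongs to the affine span of the $\fr_R(\kappa_n)$, that is,
\[
\fr_R(\id)=\sum_nc_n\,\fr_R(\kappa_n),\qquad\sum_nc_n=1,
\]
for finitely many rational numbers $c_n$. By Theorem~\ref{frequency},
\[
[\alpha]=\sum_nc_n[\kappa_n]=0\quad\text{in }P_d\otimes\Q.
\]
Thus $[\alpha]$ has finite order. For large $n$, Theorem~\ref{torsion} applies to $\kappa_n$ and yields $[\alpha]=0$.

So $\alpha\otimes\id$ is a periodic circuit with gates from $\U$, and with disjoint supports in each layer. It has finitely many gates up to translation. Each of them is a product of gates from $\Sigma$ after we place finitely many further idle registers next to it. Doing so periodically gives (1).
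\end{proof}

\begin{Rmks}
(i) If the given gates commute with an on-site symmetry, then so do all gates of the periodic circuit.

(ii) Up to phases, a bounded number of registers carries only finitely many Clifford gates and finitely many permutations of the product basis. So for Clifford circuits, and for reversible classical circuits, finiteness of the gate set is automatic.

(iii) The depth, the diameters of the gates and the number of ancillas may all increase in passing from (2) to (1). We do not claim that the subshift of circuits of the original shape contains a periodic point.
\end{Rmks}

The following example shows that the period has to be allowed to grow, and that the theorem fails for infinite $\Sigma$.

\begin{Ex}\label{example}
Let $d=1$ and $V=\C^2$, and write $u_z=\mathrm{diag}(1,z)$ for $|z|=1$. Let $\Sigma$ consist of the swap and the gates $u_z^n\otimes u_z^{-n}$, $n\in\Z$, for one fixed $z$. The automorphism $\alpha=\bigotimes_{n\in\Z}\Ad(u_z)$ is a $\Sigma$-circuit: apply $u_z^n\otimes u_z^{-n}$ to the sites $n$ and $n+1$, for all $n$.

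On the other hand, a $\Sigma$-circuit of period $p$ is a permutation of the registers composed with some $\bigotimes_i\Ad(u_{z_i})$. The product of the $z_i$ over one period is $1$, since each gate contributes $1$. So if $\alpha\otimes\id$ is such a circuit, then $z^p=1$. When $z$ has finite order, $p$ must be a multiple of this order. When $z$ has infinite order, there is no periodic $\Sigma$-circuit at all.
\end{Ex}

\section{Periodicity for states}\label{sec:states}

\noindent
In this section we deduce the corresponding result for state preparation, by applying Theorem~\ref{main} in dimension $d+1$. All unitaries are now allowed as gates.

Fix a unit vector $\xi\in V$ and let $\omega$ denote the associated product state, on any set of registers. Automorphisms act on states by $\gamma\cdot\varphi=\varphi\circ\gamma^{-1}$, and we say that $\gamma$ prepares $\gamma\cdot\omega$. We first show that a periodic state prepared by a circuit has a periodic inverse. The method of repairing a state region by region is borrowed from work on thermal states, cf.\ \cite{BK}.

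\begin{Lemma}\label{inverse}
Let $\varphi$ be a periodic state on a standard system $I$ which is prepared by a circuit $\gamma$. Then there are a standard system $J$, a state $\varphi'$ on $J$ and a periodic circuit $E$ on $I\sqcup J$ which prepares $\varphi\otimes\varphi'$.
\end{Lemma}

\begin{proof}
Let $r$ bound the range of $\gamma$, and choose a period lattice $p\Z^d$ of $\varphi$ with $p/4>(2^{d+1}+1)r$. Put $Q=[-p/4,5p/4]^d$. On two copies of $I$, let $s_i$ swap the two copies of $i$, and consider the finite layer with gates $(\gamma\otimes\id)(s_i)$, $i\in Q$. If the second copy is in the state $\omega$, this layer acts on observables of the first copy by
\[
\Phi=\gamma\circ\epsilon_Q\circ\gamma^{-1},
\]
where $\epsilon_Q$ evaluates the registers in $Q$ in the state $\omega$. Clearly $\varphi\circ\Phi=\varphi$. The map $\Phi$ acts only within distance $r$ of $Q$ and spreads supports by at most $2r$. It also removes from any support all points of $Q$ at distance more than $r$ from the boundary of $Q$.

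Let $J$ consist of $2^d$ copies of $I$, indexed by $e\in\{0,1\}^d$. For each $e$ take the translates of the above layer by $pe+2p\Z^d$, with the copy $e$ as the second copy. These translates act on disjoint regions, so together they form a periodic layer. Let $E$ be the composition of the $2^d$ layers obtained in this way.

The restriction of $E\cdot\omega$ to $\A_I$ is $\omega\circ\Psi$, where $\Psi$ is a composition of $2^d$ maps $\Phi_e$. Each $\Phi_e$ preserves $\varphi$, by periodicity. It spreads supports by at most $2r$ and clears the cubes $Q+pe+2p\Z^d$ up to a margin of width $r$. Every point of $\R^d$ lies in one of these cubes, at distance at least $p/4$ from its boundary. Once that cube has been cleared, the remaining maps cannot spread the support back to the point.

Hence $\Psi(a)$ is a scalar for each $a\in\A_I$, and this scalar is $\varphi(\Psi(a))=\varphi(a)$. So $E\cdot\omega$ restricts to $\varphi$. As $\varphi$ is pure, $E\cdot\omega$ is of the form $\varphi\otimes\varphi'$.
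\end{proof}

The next proof uses Kitaev's idea of pumping an invertible state along an extra direction \cite{Kit}. We add control qubits, so that the state can afterwards be recovered by a circuit rather than merely by an automaton.

\begin{Thm}\label{states}
Let $\varphi$ be a periodic state on a standard system over $\Z^d$ which is prepared by a circuit over a finite gate set. Then some periodic circuit prepares $\varphi\otimes\omega_{\mathrm{anc}}$ from $\omega\otimes\omega_{\mathrm{anc}}$, where $\omega_{\mathrm{anc}}$ is a translation invariant pure product state on finite dimensional ancillas.
\end{Thm}

\begin{proof}
Let $\gamma$ be the given circuit on $I$, and let $J$, $\varphi'$ and $E$ be as in Lemma~\ref{inverse}. The circuit $\gamma'=(\gamma^{-1}\otimes\id)E$ prepares $\varphi''=\omega\otimes\varphi'$. We let it act on a fresh copy $I'$ of $I\sqcup J$. Adding idle registers, we regard $E$ as a periodic circuit on $I\sqcup I'$. Then
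\begin{equation}\label{same}
E\cdot\omega=\varphi\otimes\varphi''=(\gamma\otimes\gamma')\cdot\omega.
\end{equation}

Replace $V$ by $V\otimes\C^2$, and let $\omega_0$ and $\omega_1$ be the product states given by $\xi\otimes|0\rangle$ and $\xi\otimes|1\rangle$. For a circuit $\eta$, let $\hat\eta$ be the circuit in which each gate of $\eta$ is applied on the condition that all control qubits in its support are in the state $|1\rangle$. Then $\hat\eta\cdot\omega_0=\omega_0$, while on $\omega_1$ the circuit $\hat\eta$ has the effect of $\eta$.

For each $n\in\Z$ place copies $I_n$ and $I'_n$ of $I$ and $I'$ at height $n$ in $\Z^{d+1}$. Let $\mathbf E$ act as $\hat E$ on each $I_n\sqcup I_n'$, and let $\Gamma$ act there as $\hat\gamma\otimes\hat\gamma'$. Let $\sigma$ move each $I_n$ to $I_{n+1}$ and fix the $I_n'$. We consider the periodic automaton
\[
\Pi=\sigma\mathbf E^{-1}\sigma^{-1}\mathbf E.
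\]

By \eqref{same}, the circuit $\lambda=\Gamma^{-1}\mathbf E$ preserves both $\omega_0$ and $\omega_1$. Since $\Gamma$ commutes with $\sigma$, we have $\Pi=\sigma\lambda^{-1}\sigma^{-1}\lambda$. On two copies of the system this gives
\[
\Pi\otimes\id=(\sigma\otimes\id)(\lambda\otimes\lambda^{-1})^{-1}(\sigma\otimes\id)^{-1}(\lambda\otimes\lambda^{-1}).
\]
By \eqref{swap} in the appendix, the right hand side is a circuit of depth $4$. Its gates are the swaps $s_i$, the unitaries $(\lambda\otimes\id)(s_i)$ and the images of these under $\sigma\otimes\id$. Each of these gates preserves $\omega_0$ and $\omega_1$. Only finitely many of them are distinct up to translation, because $\lambda$ is a circuit over a finite gate set. By Theorem~\ref{main}, after adding further idle registers, $\Pi\otimes\id$ is a periodic circuit $\theta$ all of whose gates preserve $\omega_0$ and $\omega_1$.

We now truncate in two ways. Let $\theta_+$ be obtained from $\theta$ by keeping only the gates supported at heights $\ge0$. Let $\Pi_+$ be defined like $\Pi$, but using only the factors of $\mathbf E$ with $n\ge0$. Then $\Pi_+$ preserves $\omega_0$. Applied to $\omega_1$, it creates $\varphi\otimes\varphi''$ on $I_n\sqcup I_n'$ for $n\ge0$, and then removes it from $I_{n+1}\sqcup I_n'$ for $n\ge0$. What remains is a single copy of $\varphi$, on $I_0$.

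The automaton $\beta=(\Pi_+\otimes\id)\theta_+^{-1}$ fixes all registers outside a bounded interval of heights. Restricting to this interval and forgetting the height, we view $\beta$ as a periodic automaton over $\Z^d$. It satisfies $\beta\cdot\omega_0=\omega_0$. The state $\beta\cdot\omega_1$ is $\omega_1$ with the $V$-factors of $I_0$ put into the state $\varphi$.

Finally, let $X$ be the layer which flips all control qubits. Then $\beta X\beta^{-1}$ is a periodic layer which takes $\omega_0$ to $\beta\cdot\omega_1$. Following it by $X$ resets the control qubits. So the periodic circuit $X(\beta X\beta^{-1})$ prepares $\varphi$ on $I_0$ from $\omega_0$ and returns every other tensor factor to its initial state.
\end{proof}

\section*{Appendix: Standard facts about automata}

\noindent
We verify Remarks~\ref{rules}. The arguments are well known, cf.\ \cite{ANW,GNVW,FHH}.

The commutant of $\A_{I\setminus J}$ in $\A_I$ is $\A_J$. If $i'$ is at distance more than $r$ from $i$, then $\alpha(\A_{\{i'\}})$ commutes with $\A_{\{i\}}$, so $\alpha^{-1}(\A_{\{i\}})$ commutes with $\A_{\{i'\}}$. Thus $\alpha^{-1}$ has range at most $r$. In the situation of (i) we then have $\beta\alpha^{-1}(a)=a$ for $a\in\A_{\{i\}}$. The description of the commutant also gives (ii). The restrictions are admissible because $u\otimes1$ is a gate only if $u$ is.

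Circuits, permutations of registers and arbitrary tensor products of admissible automorphisms are admissible. Conjugating a layer by an automaton $\alpha$ gives the layer with gates $\alpha(u)$. Hence the periodic circuits on a system form a normal subgroup of the periodic automata. If $s_i$ swaps the two copies of $i$ in $I\sqcup I$, then
\begin{equation}\label{swap}
\alpha\otimes\alpha^{-1}=\prod_i\Ad\big((\alpha\otimes\id)(s_i)\big)\circ\prod_i\Ad(s_i),
\end{equation}
which is a circuit of depth $2$ \cite{ANW}. This remains true if the second copy is placed within a bounded distance of the first. So equivalence is reflexive, and (iv) holds.

Symmetry follows by taking inverses. Transitivity follows by multiplying $\alpha\otimes\beta^{-1}\otimes\id$ and $\id\otimes\beta\otimes\gamma^{-1}$. Tensor product then makes $P_d$ an abelian group with $-[\alpha]=[\alpha^{-1}]$. The identity
\[
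\alpha\beta\otimes\id=(\alpha\otimes\beta)(\beta\otimes\beta^{-1})
\]
shows that $[\alpha\beta]=[\alpha]+[\beta]$.

A periodic system of ancillas embeds equivariantly into a standard system, with bounded displacement. For a periodic layer we may shrink $\Lambda$ until each orbit of gates has pairwise disjoint supports, and then treat the finitely many orbits as separate layers. This proves (iii). Lastly, (v) holds because a rational dilation preserves finiteness of range and takes $\Z^d$ to a commensurable lattice.

\end{document}
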